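\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Simple polytopes without small separators:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Loiskekoski and Ziegler that truncating
any neighborly cubical $4$-polytope twice yields a simple polytope on $n$ vertices whose
smallest separators have size between $\Omega(n/\log^{3/2}n)$ and $O(n/\log n)$.
The lower bound comes from one induction, carried out on the graph of the polytope itself.
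It needs no isoperimetric theorem.
\end{abstract}

\section{Introduction}

By the theorem of Lipton \& Tarjan \cite{LT}, every planar graph on $n$ vertices, and so the graph
of every $3$-polytope, has a separator of size $O(\sqrt n)$. Here a constant $0<c<\frac12$ is fixed,
usually $c=\frac13$. A \emph{separator} is a partition of the vertices into sets $A,B,C$ such that
$cn\le|A|\le|B|\le(1-c)n$ and no edge joins $A$ to $B$. Its \emph{size} is $|C|$.
Kalai \cite[Conj.~20.2.12]{Kalai} conjectured an extension to simple $d$-polytopes, with
separators of size
\[
  O\big(n^{1-\frac1{d-1}}\big).
\]

Loiskekoski \& Ziegler \cite{LZ1} showed that this fails for $d=4$. They start from a
\emph{neighborly cubical $4$-polytope}, that is, a $4$-polytope that has combinatorial $3$-cubes
as its facets and the graph of the $m$-cube as its graph. Joswig \& Ziegler \cite{JZ} proved that
such polytopes exist for every $m\ge4$, and Sanyal \& Ziegler \cite{SZ} found many combinatorial types.
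The main result of \cite{LZ1} applies to all of them. We state it with explicit constants;
logarithms are to base~$2$.

\begin{theorem}[Loiskekoski \& Ziegler]\label{thm:main}
Let $m\ge4$, and let $P$ be any neighborly cubical $4$-polytope with the graph of the $m$-cube.
Obtain $P'$ by cutting off all vertices of $P$, and $P''$ by cutting off from $P'$ what is left of
the edges of $P$. Then $P''$ is a simple $4$-polytope with $n=(6m-12)2^m$ vertices, and every
separator of its graph has size at least
\[
  \frac{c(1-c)}{6}\cdot\frac{n}{\log^{3/2}n}.
\]
Once $m\ge1/(1-2c)$, which for $c=\frac13$ is no restriction, the graph has a separator of size at most
\[
  \frac{n}{\log n}.
\]
\end{theorem}

The proof in \cite{LZ1} computes the flag vectors of $P$, $P'$ and $P''$. It then converts a separator
of $P''$ into a separator of the cube graph, with a smaller constant in place of~$c$, and bounds
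the latter by Harper's vertex-isoperimetric theorem \cite{Harper} and the asymptotics of
binomial coefficients. A sequel \cite{LZ2} reaches the bound $\Omega(n/\log n)$, in line with a claim of
Thurston, but only for special choices of~$P$. It uses their facet description and
a system of canonical paths.

The proof below needs none of these steps. We read off the graph of $P''$ from the cuts,
and obtain the lower bound by halving this graph and applying induction.
Only basic facts about polytopes are used, such as Euler's formula in dimension~$3$.
The result of \cite{JZ} serves only to ensure that the theorem is not vacuous.

The division of the graph into clusters, and the coordinate cut that gives the upper bound, are
taken from \cite{LZ1}. The induction is modeled on the one by which Christofides, Ellis \& Keevash
\cite[Thm.~3]{CEK} prove an approximate isoperimetric inequality for the cube; a related induction
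is due to Talagrand \cite{Talagrand}. Our observation is that this argument works directly on the graph
of~$P''$, provided that $A$ is measured by its density and $C$ by its number of vertices per cluster.

Section~\ref{sec:graph} describes the graph of $P''$ and shows that $P''$ is simple.
The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.
Section~\ref{sec:more} treats higher dimensions.

\section{Twice truncated neighborly cubical polytopes}\label{sec:graph}

To \emph{cut off} a face is to intersect the polytope with a closed halfspace that misses this face
and contains all other vertices in its interior. Faces disjoint from the given face are not affected.
A new vertex appears on each edge, and a new edge in each $2$-face, that meets the given face
without being contained in it.

We identify the vertices of $P$ with $\{0,1\}^m$, so that adjacent vertices differ in exactly one coordinate.

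\begin{lemma}\label{lem:graph}
The graph of $P''$ consists of
\begin{compactitem}
\item disjoint connected $3$-regular graphs $K_v$ on $6m-12$ vertices, one for each $v\in\{0,1\}^m$, and
\item a perfect matching, which has an edge between $K_v$ and $K_w$ if and only if $vw$ is an edge of~$P$.
\end{compactitem}
\end{lemma}

\begin{proof}
The first round of cuts replaces each vertex $v$ by a facet $P_v$, its vertex figure.
This $3$-polytope has $m$ vertices, and its $2$-faces are triangles, being vertex figures of $3$-cubes.
By Euler's formula it has $3m-6$ edges, one in each square of $P$ at~$v$.
The facets $P_v$ are disjoint. Every vertex of $P'$ lies in one of them and on exactly one shortened
edge of~$P$. The only other edges of $P'$ are those of the $P_v$, and the only $2$-faces outside the
$P_v$ are the octagons that remain of the squares of~$P$.

The second round removes the shortened edges, and in doing so cuts off every vertex of every~$P_v$.
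This turns $P_v$ into a simple $3$-polytope with two vertices on each of the $3m-6$ former edges.
Let $K_v$ be its graph, which is connected and $3$-regular. The $K_v$ contain all vertices of $P''$.
Thus these vertices correspond to the triples $(v,e,F)$ of a vertex, an edge and a square of $P$
with $v\in e\subset F$: the cut at $e$ creates the vertex $(v,e,F)$ on the edge $F\cap P_v$.

An edge of $P''$ outside the $K_v$ can only have been created in an octagon.
The cut at $e=vw$ creates one such edge for each square $F\supset e$, and it joins $(v,e,F)$
to $(w,e,F)$. These edges form a perfect matching. Since every edge of $P$ lies in a square,
the matching joins exactly the stated pairs.
\end{proof}

So the graph of $P''$ is $4$-regular, which means that $P''$ is simple, and it has $n=(6m-12)2^m$
vertices. As $2\le 6m-12\le2^m$ for $m\ge4$, we have
\begin{equation}\label{eq:log}
  m+1\ \le\ \log n\ \le\ 2m.
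\end{equation}

\section{All separators are large}\label{sec:lower}

For $m\ge0$, call a graph a \emph{clustered $m$-cube} if its vertices are partitioned into
\emph{clusters} $K_v$, $v\in\{0,1\}^m$, which have equal size and induce connected subgraphs,
and some edge joins $K_v$ to $K_w$ whenever $v$ and $w$ differ in exactly one coordinate.
By Lemma~\ref{lem:graph}, the graph of $P''$ is a clustered $m$-cube.

\begin{proposition}\label{prop:main}
In a clustered $m$-cube on $n$ vertices, let $A$ be a set of $an$ vertices, and let $C$ be a set of
$z2^m$ vertices that contains all neighbors of $A$ outside $A$. Then
\[
  a(1-a)\ \le\ z\sqrt{m+1}.
\]
\end{proposition}

\begin{proof}
Note that a connected subgraph that avoids $C$ is contained in $A$ or disjoint from $A$.
For $m=0$ the whole graph is connected, so $z\ge1$ or $a\in\{0,1\}$, and the claim holds.

For $m\ge1$, the last coordinate splits the graph into two clustered $(m-1)$-cubes. Let
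$a+\delta$ and $a-\delta$ be the densities of $A$ in these halves. Apply the induction hypothesis
to the parts of $A$ and $C$ in each half. The average of the two inequalities is
\[
  a(1-a)-\delta^2\ \le\ z\sqrt m .
\]
To bound $\delta$, pair up the clusters across the split:
\[
  \delta n\ =\sum_{u\in\{0,1\}^{m-1}}\big(|A\cap K_{(u,0)}|-|A\cap K_{(u,1)}|\big).
\]
Each union $K_{(u,0)}\cup K_{(u,1)}$ is connected, so its term vanishes unless it meets~$C$.
Hence at most $z2^m$ terms are nonzero, and each has absolute value at most $n/2^m$.
This gives $|\delta|\le z$, and therefore
\[
  a(1-a)\ \le\ z\,(\sqrt m+z).
\]
If $\sqrt m+z\le\sqrt{m+1}$, we are done. If not, then
$z>\sqrt{m+1}-\sqrt m>\frac1{2\sqrt{m+1}}$, so that $z\sqrt{m+1}>\frac12>a(1-a)$.
\end{proof}

Any separator $A,B,C$ of the graph of $P''$ satisfies the hypothesis of the proposition,
with $c\le a\le1-c$. Using \eqref{eq:log}, we get the lower bound of Theorem~\ref{thm:main}:
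\[
  |C|\ \ge\ c(1-c)\,\frac{2^m}{\sqrt{m+1}}
     \ =\ \frac{c(1-c)\,n}{(6m-12)\sqrt{m+1}}
     \ \ge\ \frac{c(1-c)}{6}\cdot\frac{n}{\log^{3/2}n}.
\]

\section{A small separator}\label{sec:upper}

Each of the $n/2$ matching edges in Lemma~\ref{lem:graph} joins two clusters whose labels differ in
just one of the $m$ coordinates. So some coordinate $i$ accounts for at most $n/(2m)$ of them.
Let $B$ be the union of the clusters $K_v$ with $v_i=1$, let $C$ be the set of neighbors of $B$
outside $B$, and let $A$ be the rest. No edge joins $A$ to $B$, we have $|B|=n/2$, and by \eqref{eq:log}
\[
  |C|\ \le\ \frac n{2m}\ \le\ \frac n{\log n}.
\]
Finally, $|A|\ge\frac n2-\frac n{2m}\ge cn$ for $m\ge1/(1-2c)$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Beyond dimension four}\label{sec:more}

Proposition~\ref{prop:main} does not depend on the size of the clusters, so it also gives the
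extension to higher dimensions stated in \cite{LZ1}.

\begin{corollary}
For fixed $d\ge4$, the simple $d$-polytopes $P''\times[0,1]^{d-4}$, with $N=2^{d-4}n$ vertices,
have smallest separators of size between $\Omega(N/\log^{3/2}N)$ and $O(N/\log N)$.
\end{corollary}

\begin{proof}
The graph is a clustered $m$-cube with clusters $K_v\times\{0,1\}^{d-4}$, so every separator has
size at least $c(1-c)2^m/\sqrt{m+1}$. Multiplying the sets of Section~\ref{sec:upper} by
$\{0,1\}^{d-4}$ gives a separator of size at most $N/(2m)$. Since $N=\Theta(m2^m)$, both bounds follow.
\end{proof}

The factor $\sqrt{m+1}$ in Proposition~\ref{prop:main} has the right order, as the middle level of the
cube graph shows. A better lower bound must therefore use more about $P''$, as is done in \cite{LZ2}.
Our argument does not decide whether $\Omega(n/\log n)$ holds for every choice of~$P$.

\end{document}
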